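\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Calt{\operatorname{C}^{\operatorname{alt}}}
\newcommand\dd{\mathfrak{d}}

\begin{document}

\title[The alternative Clifford algebra as a double]{The Ternary Alternative Clifford Algebra as a Cayley--Dickson Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in all characteristics, of the theorem of Chapman and Vishne that the alternative Clifford algebra of a nondegenerate ternary quadratic form is an octonion ring with center a polynomial ring in one variable. The Moufang identities show directly that this algebra is the Cayley--Dickson double of an associative algebra with two generators.
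\end{abstract}

\maketitle

\section{Introduction}

The relations that define a Clifford algebra make sense without the associative law. Let $(V,\varphi)$ be a quadratic space over a field $F$ of any characteristic. Its {\bf alternative Clifford algebra} $\Calt(\varphi)$, introduced by Musgrave \cite{Mus}, is the unital alternative $F$-algebra generated by the vector space $V$ subject to the relations $v^2=\varphi(v)$ for $v\in V$. In dimension at most two nothing new is obtained. Musgrave asked whether the algebra is finite dimensional, in particular for ternary forms, and Chapman and Vishne answered by determining its structure in that case.

\begin{thm}[\cite{CV}]\label{main}
If $\varphi$ is a nondegenerate ternary quadratic form over a field $F$, then $\Calt(\varphi)$ is an octonion ring, and its center is a polynomial ring in one variable over $F$.
\end{thm}

The purpose of this note is to give a simpler proof. It also yields the explicit description of the algebra found in \cite{CV} (Corollary~\ref{explicit}).

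The proof in \cite{CV} doubles the quaternion algebra generated by a plane in $V$. This requires enlarging the scalars first. One constructs a cubic element $\dd$ and proves that it is central, by a lemma of Bruck and Kleinfeld \cite[Chapter~13, Lemma~16]{ZSSS}. One then shows that an associator can serve as the doubling element, by computing its square and its anticommutators in the nonassociative algebra.

We double a different subalgebra. Take a basis $u,v,w$ of $V$ with $u$ anisotropic and $w$ orthogonal to $u$ and $v$. The elements $uv$ and $w$ generate an associative subalgebra, and conjugation by $u$ induces its standard involution. The Moufang identities then force the Cayley--Dickson multiplication, with $u$ itself as the doubling element. No element has to be shown to lie in the center or the nucleus of $\Calt(\varphi)$ beforehand, and no associator is computed. The variable and the structure constant both come from the associative subalgebra.

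The method is adapted from the theory of Moufang loops. The formulas of Lemma~\ref{conj} are classical there, and underlie Chein's doubling $M(G,2)$ of a group \cite{Chein}. The closest precedent for our argument is Vojt\v{e}chovsk\'y's presentation of $M(G,2)$ for a group with two generators \cite[Theorem~3.1]{Voj}, which imposes relations only on the two generators and their product. It is also known that the free product of two quadratic algebras is a quaternion ring (see \cite{dSP}). We prove the case we need in Proposition~\ref{free}, by the substitution that \cite{CV} uses to show that $\dd$ is transcendental.

Presentations of octonion algebras with an additional cubic relation, which amounts to $\dd=0$, are given in \cite{Yoshii} and \cite{DSA}. Chapman \cite{Chap} has recently treated forms of dimension at least four, using the coordinatization theorem of L\'opez Sol\'is and Shestakov \cite{LS} and descent. Neither of these tools is needed here.

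Section~\ref{sec:back} states the textbook facts on which we rely. Conjugation is studied in Section~\ref{sec:conj}, and the theorem is proved in Section~\ref{sec:main}.

\section{Background}\label{sec:back}

All algebras and homomorphisms are unital, and $[x,y]=xy-yx$.

\subsection{Alternative algebras}

An algebra is {\bf alternative} if it satisfies $x(xy)=x^2y$ and $(yx)x=yx^2$. The linearized forms of these laws are
\begin{equation}\label{lin}
x(yz)+y(xz)=(xy+yx)z,\qquad (zx)y+(zy)x=z(xy+yx).
\end{equation}
By Artin's theorem, a subalgebra generated by two elements of an alternative algebra is associative. The left, right and middle Moufang identities also hold:
\[
x(y(xz))=(xyx)z,\qquad ((zx)y)x=z(xyx),\qquad (xy)(zx)=x(yz)x.
\]
See \cite[Chapter~2, Theorem~2 and Lemma~7]{ZSSS}.

\subsection{Cayley--Dickson doubles}

Let $B$ be an algebra with an involution $x\mapsto\bar x$, and let $\gamma$ be a scalar. The {\bf double} $(B,\gamma)$ is the algebra $B\oplus B\ell$ with product
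\begin{equation}\label{CD}
(x+y\ell)(x'+y'\ell)=(xx'+\gamma\,\overline{y'}\,y)+(y'x+y\,\overline{x'})\ell
\end{equation}
and involution $\overline{x+y\ell}=\bar x-y\ell$.

Over a field, and with $\gamma\ne0$, the double of a quadratic \'etale algebra is a quaternion algebra, and the double of a quaternion algebra is an octonion algebra. Quaternion algebras are associative. Octonion algebras are alternative, and their center and nucleus both consist of the scalars \cite[Chapter~1]{SV}. A torsion-free algebra over an integral domain is an {\bf octonion ring} if extending scalars to the field of fractions gives an octonion algebra.

\section{Conjugation by an element with scalar square}\label{sec:conj}

Let $A$ be an alternative algebra over a field $K$, and let $u\in A$ satisfy $u^2=a\in K^\times$. Put $x^*=a^{-1}uxu$. By Artin's theorem, $x^{**}=x$, $ux=x^*u$ and $xu=ux^*$.

\begin{lem}\label{conj}
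For all $x,y\in A$,
\begin{equation}\label{three}
x(yu)=(x^*y^*)^*u,\qquad (xu)y=(xy^*)u,\qquad (xu)(yu)=a(x^*y)^*,
\end{equation}
and
\begin{equation}\label{jordan}
(xyx)^*=x^*y^*x^*.
\end{equation}
\end{lem}

\begin{proof}
The three Moufang identities give
\[
u(x(uy^*))=a\,x^*y^*,\qquad ((xu)y)u=a\,xy^*,\qquad (ux^*)(yu)=a(x^*y)^*.
\]
Multiplying the first equation by $a^{-1}u$ on the left, and the second by $a^{-1}u$ on the right, we obtain \eqref{three}. In particular $(yx)u=(yu)x^*$, so two uses of the middle identity give
\[
u(xyx)u=(ux)((yx)u)=(x^*u)((yu)x^*)=x^*(uyu)x^*.\qedhere
\]
\end{proof}

\begin{cor}\label{double}
Let $B$ be a $K$-algebra with involution, and let $\pi\colon B\to A$ be a homomorphism such that $\pi(x)^*=\pi(\bar x)$ for all $x\in B$. Then $x+y\ell\mapsto\pi(x)+\pi(y)u$ is a homomorphism $(B,a)\to A$.
\end{cor}

\begin{proof}
With $\pi(x),\pi(y)$ in place of $x,y$, the right-hand sides in \eqref{three} become $\pi(yx)u$, $\pi(x\bar y)u$ and $a\,\pi(\bar yx)$, as \eqref{CD} requires.
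\end{proof}

\section{The algebra of a ternary form}\label{sec:main}

Let $(V,\varphi)$ be a nondegenerate ternary quadratic space. In every characteristic we may write $V=V_0\perp Fw$, where the polar form is nonsingular on the plane $V_0$. Choose a basis $u,v$ of $V_0$ with $\varphi(u)\neq0$. Then
\[
\varphi(\xi u+\eta v+\zeta w)=a\xi^2+\beta\xi\eta+b\eta^2+c\zeta^2,
\qquad a\ne0,\quad d:=4ab-\beta^2\ne0.
\]
In $\Calt(\varphi)$ we have $uv+vu=\beta$, and $w$ anticommutes with $u$ and $v$.

\subsection{A quaternion ring}

Let $E=F[k]$ be the quadratic algebra defined by $k^2=\beta k-ab$, with involution $\bar k=\beta-k$. The element $j=\bar k-k$ satisfies $j^2=-d$, so $j$ is invertible and $E$ is \'etale. Let $t$ be an indeterminate, and form the double
\[
H=(E[t],\ t^2+dc)=E[t]\oplus E[t]z
\]
over $F[t]$. This is an associative ring in which $z^2=t^2+dc$ and $ze=\bar ez$ for $e\in E[t]$. Put $\omega=j^{-1}(z-t)$. Since $\bar\jmath=-j$, we have $\bar\omega=-\omega$, and
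\begin{equation}\label{rules}
\omega^2=j^{-2}(-z-t)(z-t)=c,\qquad
\omega k-\bar k\omega=j^{-1}t(\bar k-k)=t.
\end{equation}

\begin{prop}\label{free}
The $F$-algebra $H$ is generated by $k$ and $\omega$. If elements $\kappa,w$ of an associative $F$-algebra satisfy $\kappa^2=\beta\kappa-ab$ and $w^2=c$, then there is a homomorphism from $H$ to that algebra with $k\mapsto\kappa$ and $\omega\mapsto w$.
\end{prop}

\begin{proof}
Clearly $H=E[t]\oplus E[t]\omega$, so the first claim follows from \eqref{rules}. Put $\tau=w\kappa-(\beta-\kappa)w$. Then
\[
[\tau,w]=[\kappa,w^2]=0,\qquad [\tau,\kappa]=[w,\kappa^2-\beta\kappa]=0.
\]
Hence $k\mapsto\kappa$, $t\mapsto\tau$ defines a homomorphism $f$ on $E[t]$. The product of $H$ is determined by that of $E[t]$ and the rules $\omega t=t\omega$, $\omega k=\bar k\omega+t$ and $\omega^2=c$. The elements $\tau,\kappa,w$ obey the same rules, so $x+y\omega\mapsto f(x)+f(y)w$ is a homomorphism.
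\end{proof}

\subsection{The main theorem}

Let $O=(H,a)=H\oplus H\ell$. This is a free $F[t]$-module of rank $8$ having $1$ as a basis element, and $O\otimes_{F[t]}F(t)$ is an octonion algebra. Thus $O$ is an octonion ring, and its center and nucleus are both $O\cap F(t)=F[t]$. Theorem~\ref{main} therefore follows from the next statement.

\begin{thm}\label{main+}
There is an isomorphism of $F$-algebras $\pi\colon O\to\Calt(\varphi)$ taking $k,\omega,\ell$ to $uv,w,u$.
\end{thm}

\begin{proof}
Put $\kappa=uv$, so that $\kappa^2=u(\beta-uv)v=\beta\kappa-ab$. The subalgebra generated by $\kappa$ and $w$ is associative. Proposition~\ref{free} thus provides a homomorphism $\pi\colon H\to\Calt(\varphi)$ with $\pi(k)=uv$, $\pi(\bar k)=vu$ and $\pi(\omega)=w$.

Let $x^*=a^{-1}uxu$, as in Section~\ref{sec:conj}. We claim that the $F$-subspace
\[
S=\{x\in H:\ \pi(x)^*=\pi(\bar x)\}
\]
is all of $H$. It contains $1$, $k$ and $\omega$, because $(uv)^*=vu$ and $w^*=-w$. It contains $k\omega$, because the middle Moufang identity and \eqref{lin} give
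\[
(\kappa w)^*=a^{-1}(u\kappa)(wu)=v(wu)=-w(vu)=\pi(\bar\omega\bar k).
\]
Since $x^{**}=x$, the space $S$ is stable under the involution of $H$. So it also contains $\omega k=\overline{k\omega}+\beta\omega$. Finally, \eqref{jordan} shows that $xyx\in S$ whenever $x,y\in S$.

Now $H$ is spanned over $F$ by the words in which the letters $k$ and $\omega$ alternate. Such a word of length at least $3$ has the form $xyx$ for shorter such words $x$ and $y$, with $y$ possibly empty: take $x$ to be the first letter if the length is odd, and the first two letters if it is even. By induction $S=H$. Corollary~\ref{double} now extends $\pi$ to a homomorphism $O\to\Calt(\varphi)$ with $\pi(\ell)=u$.

For the inverse, define a linear map $\psi\colon V\to O$ by
\[
\psi(\xi u+\eta v+\zeta w)=\zeta\omega+e\ell,\qquad e=\xi+a^{-1}\eta\bar k.
\]
As $\bar\omega=-\omega$, formula \eqref{CD} gives
\[
(\zeta\omega+e\ell)^2=c\zeta^2+a\bar ee=c\zeta^2+a\xi^2+\beta\xi\eta+b\eta^2.
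\]
Hence $\psi$ extends to a homomorphism $\Calt(\varphi)\to O$. We have
\[
\psi(uv)=\ell(a^{-1}\bar k\ell)=k,\qquad \pi\psi(v)=a^{-1}(vu)u=v.
\]
So $\psi\pi$ fixes the generators $k,\omega,\ell$ of $O$, and $\pi\psi$ fixes the generators $u,v,w$ of $\Calt(\varphi)$.
\end{proof}

\subsection{The explicit description}

The formula of \cite{CV} is obtained by performing the two doublings in the opposite order. Let $Q$ be the subalgebra of $\Calt(\varphi)$ generated by $V_0$, and let $\dd=w(uv)-(vu)w$.

\begin{cor}\label{explicit}
The element $\dd$ is transcendental over $F$, and $F[\dd]$ is the center and the nucleus of $\Calt(\varphi)$. Moreover, $Q$ is a quaternion algebra over $F$, and
\[
\Calt(\varphi)\cong\bigl(Q\otimes_FF[\dd],\ \dd^2+d\,\varphi(w)\bigr).
\]
\end{cor}

\begin{proof}
Identify $\Calt(\varphi)$ with $O$. Then $\dd=t$ by \eqref{rules}, and $Q=E\oplus E\ell=(E,a)$. For $e\in E[t]$, formula \eqref{CD} gives $z(e\ell)=(ez)\ell=-(e\ell)z$. It follows that $O=Q[t]\oplus Q[t]z$, and that $zq=\bar qz$ for all $q\in Q[t]$. Apply Corollary~\ref{double} over $K=F(t)$, with $z$ in the role of $u$. It shows that the product on $Q[t]\oplus Q[t]z$ is that of the double with parameter $z^2=t^2+dc$.
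\end{proof}

\begin{rem}
The element $\dd$ is the alternative discriminant $u(vw)-(wv)u$ of \cite{CV}, since \eqref{lin} gives $u(vw)=-u(wv)=w(uv)$ and $(wv)u=-(vw)u=(vu)w$. The expression $w(uv)-(vu)w$ is bilinear and alternating in $u,v\in V_0$. A change of basis of $V_0$ with determinant $\Delta$ therefore multiplies $\dd$ by $\Delta$ and $d$ by $\Delta^2$. Thus Corollary~\ref{explicit} holds for every basis of $V_0$, whether or not $u$ is anisotropic.
\end{rem}

\end{document}
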